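\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\widehat m}
\newcommand{\Dyn}{\mathit{Dyn}}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\Symp}{\mathit{Symp}}

\title{The relations in the dynamics of the fifth Painlev\'e foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} \textsl{Paul and Ramis attach two groups of birational symplectic maps to the wild character variety of the Painlev\'e V equation, the confluent dynamics and the canonical dynamics. They prove that these groups agree once an element is adjoined to each. We give presentations of the two groups, of their intersection and of their common extension, for all values of the parameters. Neither group contains the other, even up to finite index and birational conjugacy. Both become the whole symplectic Cremona group when functional times are allowed in the exponential torus. We list the elements of dynamical degree one in the canonical dynamics, and we classify these dynamics up to birational conjugacy. Finally we determine the canonical dynamics on the cubic surfaces of the Painlev\'e equations IV, II and I.}

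\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Riemann--Hilbert correspondence turns the non linear monodromy of the Painlev\'e VI equation into a group of automorphisms of an affine cubic surface. This group is well understood. It is free of rank two for all values of the parameters, and its only elements of dynamical degree one are the conjugates of the powers of the local monodromies \cite{EH,CL}.

For the Painlev\'e V equation, the monodromy reduces to a single automorphism $g$ of a cubic surface $\mathcal C_V(\theta)$. It is completed by two non linear Stokes operators $s_1,s_2$, a formal monodromy $\hm$ such that $g=s_2\hm s_1$, and an exponential torus $T\simeq\C^*$. M.~Klime\v s \cite{Kl} computed these operators and found them to be birational. E.~Paul and J.-P.~Ramis \cite{PR} then considered two groups:
\begin{itemize}
\item[-] the \emph{confluent dynamics} $\Conf=\Conf(P_V)$, generated by the pull-backs of the Painlev\'e VI dynamics under a one parameter family of birational maps;
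\item[-] the \emph{canonical dynamics} $\Dyn=\Dyn(\mathcal C_V)=\langle T,s_1,s_2,\hm\rangle$, which they identify with the wild dynamics of the foliation.
\end{itemize}
Their comparison theorem \cite[\S5.4]{PR} states that $\Conf^\sharp=\Dyn^\sharp$, where $\sharp$ denotes the adjunction of a square root $\mu$ of $\hm$. They motivate this adjunction by examining the generators along some lines of the surface. The relations in these groups, and the exact position of $\Conf$ with respect to $\Dyn$, are not determined there. We settle both questions, with no genericity condition on $\theta$.
\bigskip

\noindent\textbf{1- The relations.} Let $U_z$ and $U_w$ be the abelian groups generated by the $T$-conjugates of $s_1$ and of $s_2$. We write $*$ for the free product.

\begin{main}\label{A}
For every $\theta$,
\[\Conf^\sharp=\Dyn^\sharp=(U_z*\langle\mu\rangle*U_w)\rtimes T,\qquad
\Dyn=(U_z*\langle\hm\rangle*U_w)\rtimes T.\]
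Equivalently, all the relations between $T,s_1,s_2,\mu$ follow from the group law of $T$ and from
$[\mu,t]=[s_1,ts_1t^{-1}]=[s_2,ts_2t^{-1}]=1$, $t\in T$.
\end{main}

With $\hm$ in place of $\mu$, these are the relations imposed on the loops of the local wild groupoid in \cite[\S2.2]{PR}. The action is thus faithful, as it is for Painlev\'e VI.
\bigskip

\noindent\textbf{2- The comparison.} Put $U_z^0=[T,U_z]$ and $U_w^0=[T,U_w]$. In section \ref{s1} we recall coordinates $(y,z)$ on $\mathcal C_V(\theta)$ and a quartic polynomial $Q(y)$ which carries the parameters. For a non zero rational function $f(y)$, let $t(f)$ be the map $(y,z)\mapsto(y,f(y)z)$. It lies in $T$ when the ``time'' $f$ is constant.

\begin{main}\label{B}
For every $\theta$:
\begin{enumerate}
\item $\Conf=(U_z^0*U_w^0*\langle\mu s_1\rangle*\langle s_2\mu\rangle)\rtimes T$ and
$\Conf\cap\Dyn=(U_z^0*U_w^0*\langle g\rangle)\rtimes T$.
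\item The groups $\Conf$ and $\Dyn$ are not isomorphic. Both have infinite index in $\Dyn^\sharp$, and their intersection has infinite index in both.
\item No finite index subgroup of one of them is birationally conjugate to a subgroup of the other.
\item Let $y_*$ be a root of $Q$. Each of $\Conf$ and $\Dyn$ generates, together with $t(y)$ and $t(Q(y)/(y-y_*))$, the group $\Symp$ of all birational symplectic maps of $\mathcal C_V(\theta)$.
\end{enumerate}
\end{main}

\noindent\textbf{3- The birational invariants.} The dynamical degree of a birational map $\gamma$ of the plane is $\lim(\deg\gamma^n)^{1/n}$. By Theorem \ref{A} the abstract group $\Dyn$ does not depend on $\theta$. Its action does.

\begin{main}\label{C}
\begin{enumerate}
\item An element of $\Dyn$ has dynamical degree one if and only if it is conjugate in $\Dyn$ to an element of $U_z\rtimes T$, $U_w\rtimes T$, $T\times\langle\hm\rangle$ or $\langle g\rangle$.
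\item The canonical dynamics attached to $Q$ and $Q'$ are birationally conjugate if and only if a map $y\mapsto cy^{\pm1}$ sends the roots of $Q$ to those of $Q'$, with their multiplicities.
\end{enumerate}
\end{main}

\noindent\textbf{4- Other Painlev\'e equations.} The definition of the canonical dynamics makes sense for a polynomial $Q$ of degree $q=3,2,1$. It gives a group $\Dyn_Q$ acting on the cubic surface of $P_{IV}$, $P_{II}$, $P_I$ respectively (section \ref{s4}). Let $\mathcal W=(U_z*\langle\hm\rangle*U_w)\rtimes T$ be the abstract group of Theorem \ref{A}, and $g=s_2\hm s_1$.

\begin{main}\label{D}
For all values of the parameters:
\begin{enumerate}
\item if $q=3$, $\Dyn_Q$ is the quotient of $\mathcal W$ by the relation $g^2=1$;
\item if $q=2$, $\Dyn_Q$ is the quotient of $\mathcal W$ by the relations $g^3=1$, $g^{-1}s_1g=s_2$ and $(s_1g)t(s_1g)^{-1}=t^{-1}$, $t\in T$;
\item if $q=1$, $\Dyn_Q=\Symp$.
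\end{enumerate}
\end{main}

\textbf{Contents of this article.} Section \ref{s1} recalls the formulas of \cite{PR}. In section \ref{s2} we let the dynamics act on curves, and we follow their multiplicities at the base points of the Stokes operators. This gives a monotone sequence along any reduced word, and Theorem \ref{A} follows. Section \ref{s3} studies the case where this sequence is constant. For $q\leq3$ monotonicity fails, and section \ref{s4} shows that for $q=2,3$ the relations of Theorem \ref{D} account for the failure.

Comparing multiplicities with degrees, and lowering the peaks of a word, are ideas from the Noether--Castelnuovo method. J.~Blanc \cite{Bl} used this method to find generators of $\Symp$ and a presentation of one of its finitely generated subgroups. The height of section \ref{s4} is modelled on the number of boundary lattice points of a polygon, whose behaviour under mutation is used in \cite{KNP}.

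\section{The dynamics on $\mathcal C_V(\theta)$}\label{s1}

\subsection{Log-canonical coordinates}

The surface $\mathcal C_V(\theta)$ has equation
\[x_1x_2x_3+x_1^2+x_2^2-\theta_1x_1-\theta_2x_2-e_0x_3+\theta_4=0,\qquad e_0\neq0.\]
Choose $f_0$ with $f_0^2=e_0$. We rescale the functions $y_2,z_1,z_2$ of \cite[\S3.4]{PR} by setting
\[y=x_2/f_0,\qquad z=x_1x_2/e_0-1,\qquad w=x_2(\theta_1-x_1-x_2x_3)/e_0-1.\]
The function field is $K=\C(y,z)$, the symplectic form is $\frac{dz}z\wedge\frac{dy}y$, and
\[zw=Q(y):=y^4-f_0^{-1}\theta_2\,y^3+e_0^{-1}\theta_4\,y^2-f_0^{-1}\theta_1\,y+1.\]
The notations below apply to any monic polynomial $Q$ of degree $q\geq1$ with $Q(0)=1$, and $w=Q(y)/z$. Products of maps are compositions.

Let $\mathcal U$ be the multiplicative group of the $r\in\C(X)$ such that $r(0)=1$. It is free abelian on the $1+cX$, $c\in\C^*$. Let $\mathcal U^0$ be the subgroup defined by $r(\infty)\in\C^*$. If $K=\C(y,\zeta)$, we put
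\[u_\zeta(r):(y,\zeta)\mapsto(y\,r(\zeta),\zeta),\qquad U_\zeta=u_\zeta(\mathcal U),\qquad U_\zeta^0=u_\zeta(\mathcal U^0).\]
For $h=t(f)$ we have
\begin{equation}\label{conj}
h^{-1}u_\zeta(r)\,h=u_{h^*\zeta}(r).
\end{equation}
In particular $T=\{t(\lambda),\ \lambda\in\C^*\}$ permutes the basis $\{u_z(1+cX)\}$ of $U_z$ simply transitively. Thus $U_z\rtimes T$ is the wreath product $\Z\wr\C^*$, and $[T,U_z]=U_z^0$. The same holds for $w$.

\subsection{The confluent and the canonical dynamics}

In our coordinates the formulas of \cite[\S5.3 and \S5.4]{PR} become
\begin{equation}\label{gen}
s_1=u_z(1+X)^{-1},\qquad s_2=u_w(1+X),\qquad \hm=t(y^4),\qquad g=s_2\hm s_1.
\end{equation}
The tori called $T_{y_2}$ and $T_{y_1}$ there are $T$ and $s_1^{-1}Ts_1$. The map $g$ preserves $x_3$. We put
\[\mu=t(y^2),\qquad a=\mu s_1,\qquad b=s_2\mu,\]
so that $g=ba$. The group $\Conf$ is generated by $g$ and by the maps $g_{2,3}(\kappa)=a^{-1}t(\kappa^2/e_0)$, $\kappa\in\C^*$. For non generic $\theta$ we take these formulas as definitions. By (\ref{conj}),
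\[\Dyn=\langle T,U_z,U_w,\mu^2\rangle,\qquad \Conf=\langle T,a,b\rangle=\langle T,U_z^0,U_w^0,a,b\rangle.\]
The elements adjoined in \cite{PR} lie in $T\mu^{\pm1}$. We thus recover the theorem of Paul and Ramis:
\[\Conf^\sharp=\Dyn^\sharp=\langle T,U_z,U_w,\mu\rangle.\]

\section{The presentation of the dynamics}\label{s2}

\subsection{Test curves and marks}

Let $\ell\geq2$ be a divisor of $q$. We put
\[\cZ_\ell=\{y^{\ell j}z,\ y^{\ell j}w:\ j\in\Z\},\qquad M_\ell=T\times\langle t(y^\ell)\rangle.\]
The elements of $\cZ_\ell$ are said to be of type $z$ or of type $w$.

\begin{defi}
A test curve is a $\C$-embedding of fields $\xi:K\to k(C)$, where $C$ is a smooth connected projective curve over an algebraically closed field $k\supset\C$. Birational maps act on test curves on the left, by $\gamma\xi=\xi\circ\gamma^*$.
\end{defi}

For $f\in K^*$, let $v_p(f)$ be the order of $\xi(f)$ at $p\in C$, let $(f)_0$ be its divisor of zeros, and let $d_\xi(f)=\deg(f)_0$. We write $x^\pm=\max(\pm x,0)$.

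A \emph{pencil} is a subfield $L\subset K$ of transcendence degree one over $\C$, algebraically closed in $K$. Its \emph{generic member} is the test curve $\xi:K\to K\otimes_L\overline L$, over $k=\overline L$.

\begin{defi}
A mark is a triple $\fp=(\zeta,c,\eps)\in\cZ_\ell\times\C^*\times\{\pm1\}$. We put $\bar\fp=(\zeta,c,-\eps)$. The multiplicity and the defect of a test curve $\xi$ at $\fp$ are
\[\nu_\xi(\fp)=\deg\min\big((\zeta-c)_0,(y^\eps)_0\big),\qquad \delta_\xi(\fp)=d_\xi(\zeta)-2\nu_\xi(\fp).\]
The marks of $u_\zeta(r)\in U_\zeta$ are the $(\zeta,c,\eps)$ such that $\eps\operatorname{ord}_cr<0$.
\end{defi}

We omit $\xi$ when it is clear. Note that $\nu(\fp)\leq\min(d(y),d(\zeta))$. Every non trivial element of $U_\zeta$ has a mark. The \emph{elementary move}
\[u[\fp]=u_\zeta\big((1-X/c)^{-\eps}\big)\]
has $\fp$ as its only mark. We shall use two invariance properties.
\begin{itemize}
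\item[(I1)] Let $h\in M_\ell$ and write $h^*\zeta=\lambda\zeta'$ with $\zeta'\in\cZ_\ell$. Put $\fp^h=(\zeta',c/\lambda,\eps)$. Then $\delta_{h\xi}(\fp)=\delta_\xi(\fp^h)$, and $\fp\mapsto\fp^h$ sends the marks of $u$ to those of $h^{-1}uh$.
\item[(I2)] If $\gamma$ preserves a pencil with generic member $\xi$, then $\delta_{\gamma'\gamma\xi}=\delta_{\gamma'\xi}$ for all $\gamma'$. Indeed $\gamma^*$ extends to an automorphism of $k(C)$ which preserves $k$, and this automorphism permutes the valuations $v_p$.
\end{itemize}

Let $\xi_*$ be the generic member of the pencil $\C(z/y)$. It is parametrized by $y$. At $y=0$ and at $y=\infty$, each $\zeta\in\cZ_\ell$ has order $\pm1$ modulo $\ell$, hence a zero or a pole. Therefore
\begin{equation}\label{base}
\nu_{\xi_*}(\fp)=0\quad\text{and}\quad\delta_{\xi_*}(\fp)>0\quad\text{for every mark }\fp.
\end{equation}

\begin{lemma}\label{move}
If $\fp$ is a mark of $u\in U_\zeta$, then $\nu_\xi(\fp)+\nu_{u\xi}(\bar\fp)\geq d_\xi(\zeta)$, that is $\delta_\xi(\fp)\leq-\delta_{u\xi}(\bar\fp)$. Equality holds if $u=u[\fp]$.
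\end{lemma}

\begin{proof}
Write $u=u_\zeta(r)$, $\fp=(\zeta,c,\eps)$ and $l=-\eps\operatorname{ord}_cr\geq1$. Let $p$ be a zero of order $e$ of $\zeta-c$, and let $x=v_p(y^\eps)$ on $\xi$. On $u\xi$ the function $\zeta$ is unchanged, and $y^{-\eps}$ has order $le-x$ at $p$. The contribution of $p$ to the left-hand side is
\begin{equation}\label{local}
\min(e,x^+)+\min(e,(le-x)^+)\geq e,
\end{equation}
with equality if $l=1$. The orders $e$ add up to $d(\zeta)$.
\end{proof}

\begin{lemma}\label{deg}
Let $\zeta,\zeta'\in\cZ_\ell$.
\begin{enumerate}
\item If $\zeta'=y^j\zeta$, then $d(\zeta')\geq|j|\,\nu(\zeta,c,\eps)$ for all $c,\eps$.
\item If $\zeta\zeta'=y^jQ(y)$, then $d(\zeta)+d(\zeta')\geq d(\zeta\zeta')=\max(q,q+j,-j)\,d(y)\geq q\,d(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a common zero $p$ of $\zeta-c$ and $y^\eps$ we have $v_p(\zeta')=j\eps\,v_p(y^\eps)$. These orders all have the same sign, which proves 1. For 2, the rational function $X^jQ(X)$ has degree $\max(q,q+j,-j)$, because $Q(0)\neq0$.
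\end{proof}

\subsection{The relations}

We take $q=4$ until section \ref{s4}. A sequence of non trivial elements $u_i\in U_{\zeta_i}$, $\zeta_i\in\cZ_2$, is \emph{reduced} if $\zeta_{i+1}\neq\zeta_i$ for all $i$.

\begin{prop}\label{chain}
Let $(u_i)$ be reduced, let $\fp_i$ be a mark of $u_i$, let $\xi_0$ be a test curve, and put $\xi_i=u_i\xi_{i-1}$. Then
\[\delta_{\xi_0}(\fp_1)\leq-\delta_{\xi_1}(\bar\fp_1)\leq\delta_{\xi_1}(\fp_2)\leq-\delta_{\xi_2}(\bar\fp_2)\leq\cdots\]
\end{prop}

\begin{proof}
By Lemma \ref{move}, it suffices to show that two marks $\fp=(\zeta,c,\eps)$ and $\fp'=(\zeta',c',\eps')$ with $\zeta\neq\zeta'$ satisfy, on any test curve,
\begin{equation}\label{key}
d(\zeta)+d(\zeta')\geq2\nu(\fp)+2\nu(\fp').
\end{equation}
If $\zeta$ and $\zeta'$ have the same type, Lemma \ref{deg}.1 gives $d(\zeta')\geq2\nu(\fp)$ and $d(\zeta)\geq2\nu(\fp')$. Otherwise Lemma \ref{deg}.2 gives $d(\zeta)+d(\zeta')\geq4d(y)$, and both multiplicities are at most $d(y)$.
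\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $u_1,\dots,u_n$ be reduced, with $n\geq1$, and take $\xi_0=\xi_*$. By (\ref{base}) and Proposition \ref{chain}, the curve $u_n\cdots u_1\xi_*$ has a negative defect at $\bar\fp_n$. By (I1), all the defects of $h\xi_*$ are positive when $h\in M_2$. Hence $u_n\cdots u_1\notin M_2$. Since $M_2$ permutes the $U_\zeta$ by (\ref{conj}), we obtain
\begin{equation}\label{nf}
\Dyn^\sharp=\Big(\mathop{*}_{\zeta\in\cZ_2}U_\zeta\Big)\rtimes M_2,\qquad
\Dyn=\Big(\mathop{*}_{\zeta\in\cZ_4}U_\zeta\Big)\rtimes M_4.
\end{equation}
The $U_\zeta$, $\zeta\in\cZ_2$, are the groups $\mu^{-j}U_z\mu^j$ and $\mu^{-j}U_w\mu^j$. Their free product is the kernel of the projection $U_z*\langle\mu\rangle*U_w\to\langle\mu\rangle$. So (\ref{nf}) is the required decomposition, and likewise with $\hm$ and $\cZ_4$. The list of relations comes from the usual presentation of the wreath product $\Z\wr\C^*$.
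\end{proof}

\subsection{Comparison of the two dynamics}

\begin{proof}[Proof of Theorem \ref{B}, points 1 and 2]
Put
\[F=U_z*\langle\mu\rangle*U_w,\qquad F_d=U_z*\langle\mu^2\rangle*U_w,\qquad F_c=\langle U_z^0,U_w^0,a,b\rangle.\]
For $t\in T$ we have $t^{-1}at\in aU_z^0$ and $t^{-1}bt\in U_w^0b$. Hence $\Conf=F_c\rtimes T$, while $\Dyn=F_d\rtimes T$.

We construct a transitive $F$-set $\Omega$. Take the homogeneous spaces $U_z/U_z^0$, $\langle\mu\rangle$ and $U_w/U_w^0$ of the three factors. Each is a copy of $\Z$. Glue their base points into one point $o$, and make the two further identifications
\[p_1=s_1o=\mu^{-1}o,\qquad p_2=\mu o=s_2^{-1}o.\]
Whenever a factor does not yet act at some point, attach there a new free orbit of this factor, and repeat indefinitely.

Consider the graph whose vertices are the points of $\Omega$ and the orbits of the three factors, each point being joined to its three orbits. It is the quotient of the Bass--Serre tree of $F$ by the stabilizer of $o$. This stabilizer is therefore the fundamental group of the corresponding graph of groups \cite[I.5.4]{Se}. Apart from hanging trees with trivial groups, the graph has six vertices and seven edges. It has two independent cycles, along which one reads $a$ and $b$. Its only non trivial groups are $U_z^0$ and $U_w^0$, at two neighbours of $o$. So the stabilizer is $U_z^0*U_w^0*\langle a\rangle*\langle b\rangle$, and it equals $F_c$.

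Now restrict the action to $F_d$. Each $\mu$-orbit splits in two, and $p_1,p_2$ lie in the half which does not contain $o$. A single cycle remains, along which one reads $s_2\mu^2s_1=g$. Hence $F_c\cap F_d=U_z^0*U_w^0*\langle g\rangle$. This proves point 1.

For $n\neq0$ we have $s_1^no\neq o$, so $s_1^n\in F_d\setminus F_c$. The normal form in $F$ shows that $a^n\in F_c\setminus F_d$. Thus the four indices are infinite. Finally, killing $T$, $U_z^0$ and $U_w^0$ maps $\Dyn$ onto a free group of rank three. The group $\Conf$ is generated by a divisible group and two elements, so it has no such quotient.
\end{proof}

\section{Invariant pencils and birational conjugacies}\label{s3}

We use the following facts on a birational map $\gamma$ of the plane. If $\gamma$ preserves a pencil, its dynamical degree is one. If its dynamical degree is one and $\deg\gamma^n$ is unbounded, it preserves exactly one pencil \cite[Theorem 0.2]{DF}. If $\deg\gamma^n$ is bounded and $\gamma$ has infinite order, it is birationally conjugate to a map $(y,z)\mapsto(\alpha y,\beta z)$ or $(y,z)\mapsto(\alpha y,z+1)$ \cite[Theorem A]{BD}. In particular, a map of infinite order and of dynamical degree one preserves a pencil.

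\subsection{The elements of dynamical degree one}

\begin{defi}\label{twin}
For any degree $q$, the marks $(\zeta,c,\eps)$ and $(\zeta',1/c,\eps)$ are twins if $\eps=1$ and $\zeta\zeta'=Q(y)$, or if $\eps=-1$ and $\zeta\zeta'=y^{-q}Q(y)$.
\end{defi}

Each mark has exactly one twin. Twins have the same multiplicity, since $\zeta\zeta'\equiv1$ modulo $y^\eps$.

\begin{lemma}\label{equal}
Let $\xi$ be a test curve with $\xi(K)\not\subset k$, and let $\zeta\neq\zeta'$ in $\cZ_4$. If (\ref{key}) is an equality, then $\fp$ and $\fp'$ are twins and $\nu(\fp)=\nu(\fp')=d(y)>0$.
\end{lemma}

\begin{proof}
The field $K$ is algebraic over $\C(\zeta,\zeta')$, so both sides of (\ref{key}) are positive. If $\zeta$ and $\zeta'$ had the same type, Lemma \ref{deg}.1 would give $d(\zeta)+d(\zeta')\geq4\nu(\fp)+4\nu(\fp')$, which is impossible. So $\zeta\zeta'=y^jQ(y)$ with $4\mid j$, and all the inequalities in the proof of (\ref{key}) are equalities:
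\[\nu(\fp)=\nu(\fp')=d(y)>0,\qquad j\in\{0,-4\},\qquad d(\zeta\zeta')=d(\zeta)+d(\zeta').\]
By the last one, every pole of $\zeta$ is a pole of $\zeta\zeta'$. Such a pole exists, as $d(\zeta)\geq\nu(\fp)>0$.

Suppose $j=0$. Then $\zeta$ and $y$ have a common pole. But $\nu(\fp)=d(y)$ forces $\zeta=c$ at every zero of $y^\eps$. Hence $\eps=1$, and similarly $\eps'=1$. Evaluating at a zero of $y$ gives $cc'=Q(0)=1$. The case $j=-4$ is the same with $1/y$ in place of $y$, because $Q$ is monic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, point 1]
The four groups preserve the pencils $\C(z)$, $\C(w)$, $\C(y)$ and $\C(x_3)$ respectively, so their elements have dynamical degree one. Note that these are pencils of rational curves.

Conversely, let $\gamma\in\Dyn$ have dynamical degree one. By (\ref{nf}), $\gamma=h\,u_n\cdots u_1$ with $h\in M_4$ and $(u_i)$ reduced, $\zeta_i\in\cZ_4$. We choose $\gamma$ in its conjugacy class so that $n$ is minimal. If $n=0$ we are done. Otherwise, extend the sequence to all $i\in\Z$ by $u_{i+n}=h^{-1}u_ih$. Then $u_1\gamma u_1^{-1}=h\,u_{n+1}\cdots u_2$. If $\zeta_{n+1}=\zeta_n$, minimality forces $n=1$. Then $h\in T$, and $\gamma$ is conjugate into $U_z\rtimes T$ or $U_w\rtimes T$.

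So we may assume that the whole sequence is reduced. Then $\gamma^j=h^ju_{jn}\cdots u_1\neq1$ for $j\geq1$, and $\gamma$ preserves a pencil. Let $\xi_0$ be its generic member and $\xi_i=u_i\xi_{i-1}$. We have $\xi_{i+n}=h^{-1}u_i\cdots u_1\gamma\xi_0$ for $i\geq0$. Choose marks $\fp_i$ of $u_i$ arbitrarily for $2n$ consecutive indices, and extend this choice by $\fp_{i+2n}=\fp_i^{h^2}$. By (I1) and (I2), the monotone sequence of Proposition \ref{chain} is periodic. It is therefore constant.

By Lemma \ref{equal}, $\fp_{i+1}$ is the twin of $\bar\fp_i$. Since these two marks were chosen freely, each $u_i$ has a single mark, and $u_i=u[\fp_i]^l$ for some $l\geq1$. Lemma \ref{equal} also says that the multiplicities at $\fp_i$ before the move, and at $\bar\fp_i$ after it, equal the corresponding degrees of $y$. With the notations of (\ref{local}), this gives $x\leq e$ and $le-x\leq e$. As (\ref{local}) is an equality, we get $x^++(le-x)^+=e$, hence $l=1$.

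The sequence $(u_i)$ thus consists of elementary moves of alternating types, and it is determined by $u_1$. In particular $n=2j$ is even. After conjugating $\gamma$, and inverting it if necessary, we may assume $u_1=s_1$. The twin rule then gives $u_2=\hm^{-1}s_2\hm$, and $u_{i+2}=\hm^{-1}u_i\hm$ for all $i$. Therefore $u_n\cdots u_1=\hm^{-j}g^j$. Finally $h^{-1}s_1h=u_{n+1}=\hm^{-j}s_1\hm^j$ implies $h=\hm^j$, and $\gamma=g^j$.
\end{proof}

\subsection{Conjugacies}

\begin{lemma}\label{tori}
Let $\Gamma$ be $\Dyn$ or $\Dyn^\sharp$. The centralizer in $\Gamma$ of an element of infinite order of $T$ is $M_2\cap\Gamma$. If $\phi$ is birational and $\phi T\phi^{-1}\subset\Gamma$, there is $\gamma\in\Gamma$ such that $\gamma\phi$ normalizes $T$ and acts on it by $t\mapsto t^{\pm1}$.
\end{lemma}

\begin{proof}
An element of infinite order of $T$ normalizes each $U_\zeta$ and centralizes no non trivial element of it. The first assertion follows from (\ref{nf}).

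By Theorem \ref{A}, $\Gamma$ is the amalgam of $U_z\rtimes T$, $M_2\cap\Gamma$ and $U_w\rtimes T$ along $T$. The element $\tau=\phi\,t(2)\phi^{-1}$ has roots of all orders in $\Gamma$, so its translation length on the Bass--Serre tree vanishes. After conjugation it lies in one of the three factors. It has infinite order, and its iterates have bounded degree. If $\tau\in M_2$, this forces $\tau\in T$.

Otherwise $\tau:(y,\zeta)\mapsto(y\,r(\zeta),\lambda\zeta)$ with $\zeta=z$ or $w$, and the products $\prod_{0\leq j<n}r(\lambda^jX)$ have bounded degree. The number $\lambda$ is not a root of unity, since the iterates of a non trivial element of $U_\zeta$ have unbounded degree. It follows that the orders of $r$ add up to zero along each orbit of $\lambda^\Z$ in $\C^*$. Hence $r(X)=\rho(\lambda X)/\rho(X)$ with $\rho\in\mathcal U$, and $u_\zeta(\rho)$ conjugates $\tau$ into $T$.

We may thus assume $\tau\in T$. The divisible group $\phi T\phi^{-1}$ centralizes $\tau$, so it lies in $T$. The induced endomorphism of $\C^*$ is rational and injective, hence it is $t\mapsto t^{\pm1}$.
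\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, point 3]
By Theorem \ref{A} there is a morphism $\chi:\Dyn^\sharp\to\Z$ with $\chi(T)=0$, $\chi(\mu)=1$ and $\chi(s_1)=\chi(s_2)=-1$. It vanishes on $\Conf$. A finite index subgroup of $\Dyn$ contains $T$ and some $\hm^n$, $n\geq1$. Suppose that $\phi$ conjugates it into $\Conf$, and take $\gamma\in\Dyn^\sharp$ as in Lemma \ref{tori}. Then $\gamma\phi$ normalizes $T$ and conjugates $\hm^n$ into $M_2\cap\ker\chi=T$. This is absurd.

For the other direction, consider
\[\gamma_0=u_z\Big(\frac{1-X}{1+X}\Big)\;u_{z/y^2}\Big(\frac{1+X}{1-X}\Big)\;t(-1).\]
It belongs to $\Conf$, because $U^0_{z/y^2}=aU_z^0a^{-1}$. It has infinite order by (\ref{nf}). The following function $f$ is a Hamiltonian of relativistic Toda type. Its successive pull-backs by the three factors of $\gamma_0$ are
\[f=y+\frac1y+\frac yz-\frac zy\ \longmapsto\ -y+\frac1y+\frac yz+\frac zy\ \longmapsto\ -y-\frac1y+\frac yz-\frac zy\ \longmapsto\ -f.\]
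The curve $f=c$ is quadratic in $y$, with discriminant $z(4z^2+c^2z-4)$, so it has genus one for general $c$.

Suppose that some $\gamma_0^{2n}$, $n\geq1$, is birationally conjugate to an element of $\Dyn$. It preserves $f$, so it has dynamical degree one. By Theorem \ref{C}.1 it also preserves a pencil of rational curves. Having two invariant pencils, it has iterates of bounded degree, and is conjugate to $(\alpha y,\beta z)$ or $(\alpha y,z+1)$. The one dimensional orbit closures of these maps are unions of rational curves. But the closure of a very general orbit of $\gamma_0^{2n}$ is a curve $f=c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}, point 2]
If the roots correspond, the map $(y,z)\mapsto(cy^{\pm1},z)$ normalizes $M_4$ and matches the two families $(U_\zeta)_{\zeta\in\cZ_4}$. It therefore conjugates the two dynamics.

Conversely, suppose that $\phi$ conjugates the dynamics of $Q$ onto that of $Q'$. Marks and the set $\cZ_4$ now refer to $Q'$. By Lemma \ref{tori} we may assume that $\phi$ normalizes $T$, hence also its centralizer $M_4$. Let $Y,Z,W$ be the pull-backs of $y$, $z$, $Q(y)/z$ by $\phi^{-1}$. Considering the action of $T$, we see that $Z$ and $W$ lie in $z^{\pm1}\C(y)$. The map $\phi\hm\phi^{-1}\in T\hm^{\pm1}$ multiplies $Z$ by $Y^4$, so $Y=cy^{\pm1}$.

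Let $\xi_0$ be the generic member of the pencil $\C(Z)$. It is parametrized by $y$. Each $\zeta\in\cZ_4$ lies in $Z^{\pm1}\C(y)$, and $Z$ is a constant which is transcendental over $\C$. So $\zeta$ takes no value in $\C^*$ at $y=0,\infty$, and all the multiplicities of $\xi_0$ vanish.

The map $\phi s_1\phi^{-1}$ preserves $Z$ and is not in $M_4$. Write it $h\,u_n\cdots u_1$ with $(u_i)$ reduced and $n\geq1$. By (I1) and (I2), the defects of $\xi_n$ are non negative. Proposition \ref{chain} gives
\[d_{\xi_0}(\zeta_1)=\delta_{\xi_0}(\fp_1)\leq-\delta_{\xi_n}(\bar\fp_n)\leq0.\]
Hence $Z$ is a constant multiple of $\zeta_1^{\pm1}$. The same argument applies to $W$, using $s_2$. Consequently $Q(cy^{\pm1})=ZW$ is a constant multiple of $y^jQ'(y)^e$, with $e\in\{0,\pm1\}$. The left-hand side has zeros in $\C^*$, so $e=1$.
\end{proof}

\section{The canonical dynamics for $P_{IV}$, $P_{II}$ and $P_I$}\label{s4}

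\subsection{Periodic cluster sequences}

Let $Q$ be monic of degree $q\leq3$ with $Q(0)=1$. Put $Q_k=Q$ for $k$ even and $Q_k=X^qQ(1/X)$ for $k$ odd. Starting from $y_2=y$ and $z_1=z$, define as in \cite[\S3.4]{PR} a sequence in $K$ by the exchange relations
\[y_ky_{k+1}=1+z_k,\qquad z_{k-1}z_k=Q_k(y_k).\]
Eliminating the $z_k$ gives
\begin{equation}\label{cubic}
y_{k-1}y_ky_{k+1}=y_{k-1}+y_{k+1}+\frac{Q_k(y_k)-1}{y_k}.
\end{equation}
For $q=3,2,1$ this is, up to a rescaling of the coordinates, the cubic surface of $P_{IV}$, $P_{II}$, $P_I$ in the list of \cite{PS}.

Define $s_1,s_2$ by (\ref{gen}), and put $\hm=t(y^q)$ and $g=s_2\hm s_1$. We have $s_1^*y_2=1/y_1$ and $s_1^*z_2=y_1^{-q}z_0$. Hence $g^*y_2=y_0$ and $g^*z_2=z_0$, and $g^*$ lowers all the indices by two, as it does for $P_V$.

\begin{defi}
The canonical dynamics of $Q$ is $\Dyn_Q=\langle T,s_1,s_2,g\rangle=\langle T,U_z,U_w,\hm\rangle$.
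\end{defi}

These sequences are periodic, as they come from generalized cluster algebras of finite type \cite{CS}. Here is a direct check.
\begin{itemize}
\item[-] For $q=1$, the sequence $\dots,y_1,z_1,y_2,z_2,\dots$ is the classical recurrence of period five. So $g^{-1}$ is the map $P:(y,z)\mapsto(z,(1+z)/y)$.
\item[-] For $q=2$, we have $Q_k=Q$ and (\ref{cubic}) is symmetric in its three variables. So $y_{k+3}=y_k$ and $g^3=1$. The map $\iota=(s_1g)^{-1}$ satisfies $\iota^*y=1/y$, $\iota^*w=z$, $\iota^*z=y^{-2}w$. The other relations of Theorem \ref{D}.2 follow.
\item[-] For $q=3$, write $Q=1+\beta X+\alpha X^2+X^3$ and $y'=y_1y_3-y_2-\alpha$. Then (\ref{cubic}) for $k=2$ reads $y_2y'=y_1+y_3+\beta$. Multiplying by $y_3$, resp.\ by $y_1$, we find that $y'$ satisfies the equation (\ref{cubic}) which defines $y_4$, resp.\ $y_0$. So $y_4=y_0$. Likewise $y_5=y_1$, and $g^2=1$.
\end{itemize}

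\subsection{The case of $P_I$, and functional times}

\begin{proof}[Proof of Theorem \ref{D}, point 3]
By \cite[Theorem 1]{Bl}, $\Symp$ is generated by $P$, the diagonal torus $(\C^*)^2$ and the monomial group $SL_2(\Z)$. The group $\Dyn_Q$ contains $P$. It contains $Ps_1^{-1}:(y,z)\mapsto(z,1/y)$ and $\hm:(y,z)\mapsto(y,yz)$, which generate $SL_2(\Z)$. The conjugates of $T$ by $SL_2(\Z)$ generate $(\C^*)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}, point 4]
Here $Q$ is the quartic of section \ref{s1}. Put $R=Q(y)/(y-y_*)$ and $Y=-y/y_*$. Since $\mu=t(y)^2$, each of the two extended groups contains $\Dyn^\sharp$. It therefore contains $T$, $U_z$, $t(Y)$ and $t(R)^{-1}U_w\,t(R)=U_{w/R}$. Now $w/R$ is a constant multiple of $(1+Y)/z$. In the coordinates $(Y,z)$, these maps generate $\Dyn_{1+Y}=\Symp$.
\end{proof}

\subsection{The cases of $P_{IV}$ and $P_{II}$}

Let $q=\ell\in\{2,3\}$. Let $\Gamma$ be the quotient of $\mathcal W$ described in Theorem \ref{D}. We must show that the surjection $\Gamma\to\Dyn_Q$ is injective. The group $\Gamma$ acts on test curves through this surjection. We lift the groups $U_\zeta$ to $\Gamma$ as conjugates of $U_z$ and $U_w$ by powers of $\hm$.

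For $q=3$, let $N=M_3\subset\Gamma$. For $q=2$, the relations give
\[\iota^2=g^{-1}s_1^{-1}g^{-1}s_1^{-1}=s_2^{-1}gs_1^{-1}=\hm\]
in $\Gamma$, so that $N=M_2\cup M_2\iota$ is a subgroup. In both cases $N$ injects into $\Dyn_Q$, since $M_q$ fixes $y$ whereas $\iota$ inverts it.

\begin{defi}
The height of a test curve is $H(\xi)=\sum_{p\in C}H_p$, where $H_p=\gcd(v_p(y),v_p(z))$ if $v_p(y)\neq0$, and $H_p=v_p(z)^-+v_p(w)^-$ if $v_p(y)=0$.
\end{defi}

\begin{lemma}\label{height}
The height is invariant under $N$, and $H(u[\fp]\xi)=H(\xi)+\delta_\xi(\fp)$.
\end{lemma}

\begin{proof}
If $v_p(y)\neq0$, then $v_p(z)+v_p(w)=v_p(Q(y))$ is a non positive multiple of $v_p(y)$. If $v_p(y)=0$, it is non negative. It follows that $H_p$ is invariant under $N$, and that for every $\zeta\in\cZ_q$
\[H_p=\gcd(v_p(y),v_p(\zeta))-\min\big(v_p(\zeta)^+,v_p(Q(y))^+\big).\]
Let $\fp=(\zeta,c,\eps)$ and replace $y$ by $y(1-\zeta/c)^{-\eps}$. If $v_p(\zeta)<0$, then $v_p(y)$ changes by a multiple of $v_p(\zeta)$. If $v_p(\zeta)>0$, then $y$ is multiplied by a unit congruent to $1$ modulo $\zeta$. In both cases $H_p$ is unchanged. If $v_p(\zeta)=0$, then $H_p=|v_p(y)|$. With $e=v_p(\zeta-c)$ and $x=v_p(y^\eps)$, it changes by $|x-e|-|x|=e-2\min(e,x^+)$. These changes add up to $\delta_\xi(\fp)$.
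\end{proof}

\noindent\textbf{A graph.} Its vertices are the cosets $N\gamma$, $\gamma\in\Gamma$. The height of $N\gamma$ is $H(\gamma\xi_*)$. The vertices
\[o_{2j}=Ng^j,\qquad o_{2j+1}=Ns_1g^j\]
form a cycle $\Pi$, of period $4$ if $q=3$ and of period $3$ if $q=2$. We call \emph{polygons} its right translates. The edges of the graph are the sides of the polygons and, for $q=3$, their diagonals.

Since $\Pi g=\Pi$, and $\Pi\iota=\Pi s_1^{-1}$ for $q=2$, the polygons through $o_0$ are the $\Pi h$ and the $\Pi s_1^{-1}h$ with $h\in M_q$. In $\Pi$, the neighbours of $o_0$ are $Ns_1$ and $Ns_2^{-1}$. They are given by the elementary moves at the twins $(z,-1,1)$ and $(w,-1,1)$. In $\Pi s_1^{-1}$, the neighbours are $Ns_1^{-1}$ and $N\hm^{-1}s_2\hm$. They are given by the twins $(z,-1,-1)$ and $(y^{-q}w,-1,-1)$. Moreover $M_q$ acts simply transitively on the pairs of twins of a given sign.

Hence, at a vertex $N\gamma$ with test curve $\xi=\gamma\xi_*$, the polygons correspond to the pairs $E$ of twins. The two sides of $E$ lead to the vertices $Nu[\fp]\gamma$, $\fp\in E$. After the move $u[\fp]$, the polygon continues with the move at the twin of $\bar\fp$. The graph is connected, because $N$ and the elementary moves generate $\Gamma$.

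We write $\nu(E)$ for the common multiplicity of the two marks of $E$, and we call their first components the \emph{functions} of $E$. The \emph{slope} of an edge issued from a vertex is the variation of the height along it. By Lemma \ref{deg}.1,
\begin{equation}\label{other}
d(\zeta)\geq q\,\nu(E)\quad\text{if }\zeta\in\cZ_q\text{ is not a function of }E.
\end{equation}

\begin{lemma}\label{diag}
Let $q=3$. If the diagonal of $E$ has slope $\sigma$, both functions of $E$ have degree at most $3\nu(E)+\sigma$.
\end{lemma}

\begin{proof}
Follow the polygon for two steps, in either direction. Let $\nu_0=\nu(E),\nu_1,\nu_2$ be the multiplicities of the corresponding pairs, and $d_0,d_1$ the degrees of the functions of the two sides. Lemma \ref{move} gives $d_i=\nu_i+\nu_{i+1}$, and then Lemma \ref{height} gives $\sigma=\nu_2-\nu_0$. At the middle vertex, Lemma \ref{deg}.2 gives $d_0+d_1\geq3\nu_1$, that is $\nu_1\leq\nu_0+\nu_2$. Hence $d_0\leq2\nu_0+\nu_2=3\nu_0+\sigma$.
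\end{proof}

\begin{lemma}\label{peak}
Consider two edges issued from a vertex $x$, with slopes $\sigma,\sigma'\leq0$, not both zero. Their ends are joined by a path whose intermediate vertices are strictly lower than $x$.
\end{lemma}

\begin{proof}
Let $E,E'$ be the pairs to which the edges belong, and $\nu,\nu'$ their multiplicities. If $E=E'$, the ends are equal or adjacent. Suppose $E\neq E'$. By symmetry we may assume that either $\nu'<\nu$, or $\nu'=\nu$ and $\sigma'<0$.

Suppose that the second edge is a diagonal. By Lemma \ref{diag}, both functions of $E'$ have degree at most $3\nu'+\sigma'<3\nu$. By (\ref{other}) they are the functions of $E$. So $E$ and $E'$ have the same sign and different values of $c$, whence $\nu+\nu'\leq d(y)$. By Lemma \ref{deg}.2, the sum of the two degrees is at least $3\nu+3\nu'>2(3\nu'+\sigma')$. This is a contradiction.

The second edge is therefore a side, given by a mark $\fp'=(\zeta,c',\eps')$, and
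\[d(\zeta)=2\nu'+\sigma'<2\nu.\]
By (\ref{other}), $E$ contains a mark $\fp=(\zeta,c,\eps)$, and $\delta(\fp)<0$. If $c=c'$, then $\fp'=\bar\fp$ and $\nu+\nu'\leq d(\zeta)$, which contradicts $\delta(\fp)+\delta(\fp')<0$. So $c\neq c'$, and the move at either mark does not change the defect at the other one. The two moves commute in $\Gamma$, as they lie in $U_\zeta$.

Write $x=N\gamma$. The end of the first edge is equal or adjacent to $Nu[\fp]\gamma$, since both lie on the polygon of $E$. From there we follow the path
\[Nu[\fp]\gamma,\qquad Nu[\fp']u[\fp]\gamma=Nu[\fp]u[\fp']\gamma,\qquad Nu[\fp']\gamma.\]
Its first two vertices have heights $H(x)+\delta(\fp)$ and $H(x)+\delta(\fp)+\sigma'$, both less than $H(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}, points 1 and 2]
By (\ref{base}) and Lemmas \ref{height} and \ref{diag}, every edge issued from $o_0$ has positive slope. Let $\gamma\in\Gamma$ act trivially on $K$. Then $N\gamma$ has the same height as $o_0$.

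Suppose $N\gamma\neq o_0$. Among the paths from $o_0$ to $N\gamma$, choose one whose maximal height is least, and then with the fewest vertices at this height. This height exceeds that of the two ends. Lemma \ref{peak} applies to the first vertex where it is reached, and allows us to bypass that vertex. This contradicts the choice of the path. Hence $\gamma\in N$, and $\gamma=1$.
\end{proof}

\section{Conclusion and open questions}

\textbf{Conclusion.} For all values of the parameters, the canonical dynamics of $P_V$ has no relations other than those of the local wild groupoid. It shares with the confluent dynamics exactly the subgroup generated by $g$ and the exponential tori $T$ and $s_1^{-1}Ts_1$. The adjunction in the theorem of Paul and Ramis cannot be avoided, and it enlarges both groups by an infinite index. Further relations appear for $P_{IV}$ and $P_{II}$, and they all come from the periodicity of the cluster sequence.
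\bigskip

\noindent\textbf{Open problems.} Theorem \ref{D} concerns groups defined algebraically by the cluster sequences. We have not compared them with the analytic Stokes operators of these equations, nor with the confluent dynamics which can be defined from the unfolding maps of K.~Hiroe and D.~Yamakawa \cite{HY}. The equations $P_{III}$ are not covered. Finally, the map $\gamma_0$ of section \ref{s3} shows that $\Conf$ contains elements of infinite order which preserve a pencil of genus one, and we have not classified these elements.

\begin{thebibliography}{99}
\bibitem{Bl} J.~Blanc, \emph{Symplectic birational transformations of the plane}, Osaka J. Math. 50 (2013), 573--590.
\bibitem{BD} J.~Blanc, J.~D\'eserti, \emph{Degree growth of birational maps of the plane}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 507--533.
\bibitem{CL} S.~Cantat, F.~Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009), 2927--2978.
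\bibitem{CS} L.~Chekhov, M.~Shapiro, \emph{Teichm\"uller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables}, Int. Math. Res. Not. (2014), 2746--2772.
\bibitem{DF} J.~Diller, C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001), 1135--1169.
\bibitem{EH} M.~H.~\`El'-Huti, \emph{Cubic surfaces of Markov type}, Mat. Sb. 93 (1974), 331--346.
\bibitem{HY} K.~Hiroe, D.~Yamakawa, \emph{Unfolding of wild character varieties}, arXiv:2511.01221.
\bibitem{KNP} A.~Kasprzyk, B.~Nill, T.~Prince, \emph{Minimality and mutation-equivalence of polygons}, Forum Math. Sigma 5 (2017), e18.
\bibitem{Kl} M.~Klime\v s, \emph{Wild monodromy of the Fifth Painlev\'e equation and its action on wild character variety: an approach of confluence}, Ann. Inst. Fourier 74 (2024), 121--192.
\bibitem{PR} E.~Paul, J.-P.~Ramis, \emph{Dynamics of the fifth Painlev\'e foliation}, arXiv:2301.08597.
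\bibitem{PS} M.~van der Put, M.-H.~Saito, \emph{Moduli spaces for linear differential equations and the Painlev\'e equations}, Ann. Inst. Fourier 59 (2009), 2611--2667.
\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.
\end{thebibliography}

\end{document}
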